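\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Grass}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SI}{\operatorname{SI}}

\begin{document}
\title[The King--Tollu--Toumazet Conjecture for Quivers]{A Short Proof of the King--Tollu--Toumazet Conjecture for Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman proved that if a weight space of quiver semi-invariants has dimension $2$, then its $n$-fold stretch has dimension $n+1$. We give a short proof, using the involution that exchanges two subrepresentations of a general representation.
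\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

For partitions $\lambda,\mu,\nu$, the Littlewood--Richardson coefficient $c^{\nu}_{\lambda,\mu}$ is the multiplicity of the irreducible representation $V_\nu$ of the general linear group in $V_\lambda\otimes V_\mu$. Multiplying all parts by a positive integer $n$ produces the stretched coefficient $P(n)=c^{n\nu}_{n\lambda,n\mu}$. This function is a polynomial \cite{DW02}, and a small value of $P(1)$ determines it completely:
\begin{itemize}
\item (Saturation) $P(1)=0$ forces $P(n)=0$.
\item (Fulton) $P(1)=1$ forces $P(n)=1$.
\item (KTT) $P(1)=2$ forces $P(n)=n+1$.
\end{itemize}
The first statement is a theorem of Knutson and Tao \cite{KT}, and the second of Knutson, Tao, and Woodward \cite{KTW}. Belkale found geometric proofs of both \cite{Bel06,Bel07}. The third was conjectured by King, Tollu, and Toumazet \cite{KTT}. It was settled by Ikenmeyer \cite{Ike} using hive flows, and again by Sherman \cite{She15} using Belkale's methods.

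Littlewood--Richardson coefficients are dimensions of particular spaces $\SI(Q,\alpha)_{\sigma_\beta}$ of quiver semi-invariants (the notation is recalled in Section \ref{Prelims}), and all three statements hold for such spaces in general. For the first two, see Derksen and Weyman \cite{DW00,DW11}. The third is the main theorem of Sherman's paper \cite{She17}, and our purpose is to prove it more simply.

\begin{Theorem}\label{Main}
Suppose that the quiver $Q$ has no oriented cycles and that the dimension vectors $\alpha,\beta$ satisfy $\langle\alpha,\beta\rangle_Q=0$. If $\SI(Q,\alpha)_{\sigma_\beta}$ has dimension $2$, with basis $f_1,f_2$, then for each $n\geq1$ the monomials $f_1^if_2^{n-i}$, $0\leq i\leq n$, form a basis of $\SI(Q,\alpha)_{\sigma_{n\beta}}$. In particular, $\dim\SI(Q,\alpha)_{\sigma_{n\beta}}=n+1$.
\end{Theorem}

The proof in \cite{She17} descends a line bundle to the moduli space of semistable representations and shows that it has no base points. This takes a tower of parameter spaces for pairs of morphisms, several genericity statements, and an induction on Ext groups. We use none of these, nor the saturation and Fulton theorems. Instead, we observe that the variety of subrepresentations is generically a double cover, and we take a divided difference with respect to the covering involution. Apart from basic algebraic geometry, we quote only the spanning theorem of Derksen and Weyman and Schofield's description of that variety. Both are also used in \cite{She17}.

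Two ideas are borrowed. Extending invariant functions across contracted divisors (Lemma \ref{Constant}) comes from the work of Ressayre \cite{Res} and of Belkale, Kumar, and Ressayre \cite{BKR} on Fulton's conjecture, where the analogous map is birational. Pairing one subrepresentation with the quotient by another (Lemma \ref{Degree}) comes from Derksen, Schofield, and Weyman \cite{DSW}. The use of the involution appears to be new.

The final section recalls how the statement for tensor products follows from Theorem \ref{Main}.

\section{Preliminaries and Notation}\label{Prelims}

We work over $\complex$. Let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$ and arrow set $Q_1$. An arrow $a$ points from $ta$ to $ha$. For a dimension vector $\alpha:Q_0\to\mathbb{Z}_{\geq0}$, put
\[
\Rep(Q,\alpha)=\bigoplus_{a\in Q_1}\Hom(\complex^{\alpha(ta)},\complex^{\alpha(ha)}),\qquad
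\GL(Q,\alpha)=\prod_{x\in Q_0}\GL_{\alpha(x)}.
\]
The group acts by $(gV)(a)=g(ha)V(a)g(ta)^{-1}$. A polynomial $f$ on $\Rep(Q,\alpha)$ is a \emph{semi-invariant of weight} $\sigma:Q_0\to\mathbb{Z}$ if
\[
f(g^{-1}V)=\prod_{x\in Q_0}\det g(x)^{\sigma(x)}\cdot f(V)
\]
for all $g$ and $V$. These polynomials form the space $\SI(Q,\alpha)_\sigma$. We use two elementary facts, for $\GL(Q,\alpha)$ and for products of such groups.
\begin{itemize}
\item Every factor of a nonzero semi-invariant is a semi-invariant, because the group is connected.
\item Every invariant polynomial is constant. Indeed, number the vertices by integers $m(x)$ that increase along arrows. Then $g(x)=s^{m(x)}\mathrm{Id}$ drives every representation to $0$ as $s\to0$.
\end{itemize}

For a second dimension vector $\beta$, set
\begin{align*}
\langle\alpha,\beta\rangle_Q&=\sum_{x\in Q_0}\alpha(x)\beta(x)-\sum_{a\in Q_1}\alpha(ta)\beta(ha),\\
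\sigma_\beta(x)&=-\beta(x)+\sum_{a:\,ta=x}\beta(ha).
\end{align*}
Thus $\sigma_{n\beta}=n\sigma_\beta$. Given $V\in\Rep(Q,\alpha)$ and $W\in\Rep(Q,\beta)$, the space $\Hom_Q(V,W)$ is the kernel of the linear map
\[
d^V_W:\bigoplus_{x\in Q_0}\Hom(\complex^{\alpha(x)},\complex^{\beta(x)})\longrightarrow\bigoplus_{a\in Q_1}\Hom(\complex^{\alpha(ta)},\complex^{\beta(ha)})
\]
whose $a$-component is $\phi\mapsto W(a)\phi(ta)-\phi(ha)V(a)$. When $\langle\alpha,\beta\rangle_Q=0$, its source and target have equal dimension, and Schofield's determinant \cite{Sch91}
\[
\theta(V,W)=\det d^V_W
\]
is a semi-invariant of $\GL(Q,\alpha)\times\GL(Q,\beta)$. By construction,
\begin{equation}\label{Vanishing}
\theta(V,W)=0\iff\Hom_Q(V,W)\neq0.
\end{equation}

\begin{Theorem}[{\cite[Theorem 1]{DW00}; see also \cite{DSW}}]\label{Spanning}
If $\langle\alpha,\beta\rangle_Q=0$, then $\SI(Q,\alpha)_{\sigma_\beta}$ is the linear span of the polynomials $\theta(\cdot,W)$ with $W\in\Rep(Q,\beta)$.
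\end{Theorem}

\section{Translation via the Determinant}\label{Translation}

From here through Section \ref{MainProof}, we assume the hypotheses of Theorem \ref{Main}. We first factor $\theta$ and then restate the theorem in terms of rational functions.

\begin{Proposition}\label{Factorization}
There is a factorization into semi-invariants
\[
\theta(V,W)=u(V)\,v(W)\,\Delta(V,W),\qquad \Delta=p_1(V)q_2(W)-p_2(V)q_1(W),
\]
with the following properties.
\begin{itemize}
\item[i.] One has $f_1=up_1$ and $f_2=up_2$.
\item[ii.] The polynomials $p_1,p_2$ are coprime, linearly independent semi-invariants of the same weight. The same holds for $q_1,q_2$.
\item[iii.] The polynomial $\Delta$ is irreducible and depends on both $V$ and $W$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Theorem \ref{Spanning}, we can write $\theta=f_1(V)g_2(W)-f_2(V)g_1(W)$ with $g_1,g_2$ linearly independent. The $g_i$ are linear combinations of the polynomials $\theta(V,\cdot)$, so they are semi-invariants of a common weight. Put $u=\gcd(f_1,f_2)$ and $v=\gcd(g_1,g_2)$, and write $f_i=up_i$ and $g_i=vq_i$. This gives the factorization, together with i and ii.

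The polynomials $\Delta(\cdot,W)$ have the same span as $p_1,p_2$. Hence $\Delta$ is nonconstant, and it has no nonconstant factor depending on $V$ alone. Symmetrically, it has none depending on $W$ alone.

Suppose that $\Delta=\Delta'\Delta''$ with both factors nonconstant. Then $\Delta'$ is not the product of a polynomial in $V$ and a polynomial in $W$, so the $\Delta'(\cdot,W)$ span a space of dimension at least $2$. So do the $\Delta''(\cdot,W)$. Fix a monomial order. Choose nonzero $r_1,r_2$ in the first space and $s_1,s_2$ in the second, each pair having strictly increasing leading monomials. Then
\[
ur_1s_1,\qquad ur_1s_2,\qquad ur_2s_2
\]
have distinct leading monomials, so they are linearly independent. Since $\Delta'$ and $\Delta''$ are semi-invariants, all three have the same $\GL(Q,\alpha)$-weight as $\theta$, namely $\sigma_\beta$. This contradicts $\dim\SI(Q,\alpha)_{\sigma_\beta}=2$.
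\end{proof}

We obtain two nonconstant invariant rational functions
\begin{equation}\label{yz}
y=\frac{p_1(V)}{p_2(V)},\qquad z=\frac{q_1(W)}{q_2(W)},\qquad\text{with}\qquad y-z=\frac{\Delta}{p_2q_2}.
\end{equation}
For $n\geq0$, let $A_n$ be the space of $\GL(Q,\alpha)$-invariant rational functions on $\Rep(Q,\alpha)$ of the form $F/(u^mp_2^n)$, where $F$ is a polynomial and $m\geq0$.

\begin{Proposition}\label{Reduction}
Theorem \ref{Main} holds if, for all $n$, every element of $A_n$ is a polynomial in $y$ of degree at most $n$.
\end{Proposition}

\begin{proof}
If $F\in\SI(Q,\alpha)_{\sigma_{n\beta}}$, then $F/f_2^n\in A_n$. Since $y=f_1/f_2$, it follows that $F$ is a linear combination of the $f_1^if_2^{n-i}$. These monomials have weight $\sigma_{n\beta}$, and they are linearly independent because $y$ is nonconstant.
\end{proof}

\section{Outline of the Proof}\label{Outline}

A general representation $M$ of dimension $\alpha+\beta$ will turn out to have exactly two subrepresentations $S,S'$ of dimension $\alpha$. The nonzero map $S'\to M/S$ forces $y(S')=z(M/S)$. So the involution $\iota$ exchanging $S$ and $S'$ turns $y$, a function of the subrepresentation, into $z$, a function of the quotient. By comparing poles, we find that $\iota$ turns every $\varphi\in A_n$ into a function of the quotient. Now $\iota$ fixes the divisor $y=z$ pointwise, so the divided difference
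\[
\frac{\varphi-\iota^*\varphi}{y-z}
\]
has no pole there. Once the quotient is held fixed, it lies in $A_{n-1}$, and we conclude by induction on $n$.

\section{Construction of the Involution}\label{Construction}

Put $X=\Rep(Q,\alpha+\beta)$ and $G=\GL(Q,\alpha+\beta)$. Let
\[
Z=\{(M,S): M\in X,\ S\subseteq M\text{ a subrepresentation of dimension }\alpha\},
\]
with its projection $\pi:Z\to X$. We recall the following from \cite[Section 3]{Sch92}.
\begin{itemize}
\item $Z$ is a $G$-equivariant vector bundle over $\prod_x\Grass(\alpha(x),\complex^{\alpha(x)+\beta(x)})$. It is smooth and irreducible, and $\dim Z-\dim X=\langle\alpha,\beta\rangle_Q=0$.
\item The map $\pi$ is projective, and the kernel of its differential at $(M,S)$ is $\Hom_Q(S,M/S)$.
\end{itemize}

The fiber $L$ of this bundle over the standard coordinate subspaces is the vector space of block triangular representations
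\[
\begin{pmatrix}V&E\\0&W\end{pmatrix},\qquad V\in\Rep(Q,\alpha),\quad W\in\Rep(Q,\beta),\quad E\text{ arbitrary}.
\]
We have $Z=G\times_{G_0}L$, where $G_0\subseteq G$ is the block triangular subgroup. Therefore restriction to $L$ identifies the $G$-invariant rational functions and $G$-stable prime divisors on $Z$ with the $G_0$-invariant functions and $G_0$-stable prime divisors on $L$, and it preserves orders of vanishing. In this way an invariant rational function of $(V,W)$ becomes a function on $Z$, evaluated at $(S,M/S)$. Likewise, a nonzero semi-invariant of $(V,W)$ has a zero set in $Z$, whose components correspond to its irreducible factors. In particular, $D=\{\Delta=0\}$ is a prime divisor of $Z$.

By (\ref{Vanishing}), $\pi$ is \'etale exactly on the complement of
\[
\{\theta=0\}=D\cup\{uv=0\}.
\]
So $\pi$ is surjective and generically finite. Let $X^\circ\subseteq X$ be the open set over which the fibers are finite, and put $Z^\circ=\pi^{-1}(X^\circ)$. Both sets are $G$-stable, and $Z^\circ\to X^\circ$ is a finite morphism. The proper closed subset $Z\setminus Z^\circ$ maps onto $X\setminus X^\circ$ with fibers of positive dimension, so
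\begin{equation}\label{Codim}
\operatorname{codim}(X\setminus X^\circ)\geq2.
\end{equation}

\begin{Proposition}\label{Involution}
There is an involution $\iota$ of $Z^\circ$, commuting with $G$, such that:
\begin{itemize}
\item[i.] $\iota^*y=z$.
\item[ii.] $D$ meets $Z^\circ$, and $\iota$ fixes $D\cap Z^\circ$ pointwise.
\end{itemize}
Moreover, the prime divisors of $Z$ disjoint from $Z^\circ$ are exactly the components of $\{uv=0\}$.
\end{Proposition}

The proof rests on two lemmas.

\begin{Lemma}\label{Constant}
Every $G$-invariant regular function on $Z^\circ$ is constant.
\end{Lemma}

\begin{proof}
Consider the minimal polynomial of the function over $\complex(X)$. Its coefficients are $G$-invariant. They are regular on $X^\circ$, because $Z^\circ\to X^\circ$ is finite and $X^\circ$ is normal. By (\ref{Codim}) they extend to invariant polynomials on $X$, which are constant. So the function is algebraic over $\complex$, hence constant.
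\end{proof}

\begin{Lemma}\label{Degree}
The degree of $\pi$ is at most $2$. If $M$ is general and $(M,S)$, $(M,S')$ are distinct points of $Z$, then $y(S')=z(M/S)$.
\end{Lemma}

\begin{proof}
Take $M$ outside the image of $\{\theta p_2q_2=0\}$, which is a proper closed subset of $X$. Its fiber consists of $\deg\pi$ subrepresentations $S_i$. Put $y_i=y(S_i)$ and $z_i=z(M/S_i)$. Since $\theta(S_i,M/S_i)\neq0$, we have $u(S_i)\neq0$, $v(M/S_i)\neq0$, and $y_i\neq z_i$.

For $i\neq j$, the natural map $S_i\to M/S_j$ is nonzero, so $\theta(S_i,M/S_j)=0$. Thus $\Delta(S_i,M/S_j)=0$, which means $y_i=z_j$. If there were three subrepresentations, we would get $y_1=z_2=y_3=z_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Involution}]
The invariant function $1/(y-z)=p_2q_2/\Delta$ is nonconstant and regular off $D$. By Lemma \ref{Constant}, $D$ meets $Z^\circ$. Hence $Z^\circ\to X^\circ$ is not \'etale. A finite birational morphism onto a normal variety is an isomorphism, so $\deg\pi\neq1$. By Lemma \ref{Degree}, $\deg\pi=2$.

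Thus $Z^\circ$ is the normalization of $X^\circ$ in a quadratic field extension. The Galois involution $\iota$ acts on it, with quotient $X^\circ$. As the only nontrivial automorphism of $Z^\circ$ over $X^\circ$, it commutes with $G$. Lemma \ref{Degree} gives i. The quotient map is \'etale at every point not fixed by $\iota$, so $\iota$ fixes $\{\theta=0\}\cap Z^\circ$ pointwise. This gives ii.

A prime divisor disjoint from $Z^\circ$ is contracted by $\pi$, by (\ref{Codim}). So it lies in $\{\theta=0\}$. It is not $D$, so it is a component of $\{uv=0\}$.

Conversely, let $H$ be a component of $\{uv=0\}$, and suppose that it meets $Z^\circ$. Its equation involves only $V$ or only $W$, so at least one of $y,z$ is regular at its generic point. As $\iota$ fixes $H\cap Z^\circ$ pointwise and exchanges $y$ with $z$, both functions are regular there, and $y-z$ vanishes along $H$. By (\ref{yz}), the equation of $H$ divides $\Delta$. This contradicts Proposition \ref{Factorization}.iii.
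\end{proof}

\section{Proof of Theorem \ref{Main}}\label{MainProof}

We verify the condition of Proposition \ref{Reduction} by induction on $n$, regarding the elements of $A_n$ as $G$-invariant rational functions on $Z$. An element of $A_0$ is regular off $\{u=0\}$, and this set is disjoint from $Z^\circ$ by Proposition \ref{Involution}. Lemma \ref{Constant} therefore gives
\begin{equation}\label{Base}
A_0=\complex.
\end{equation}

Let $n\geq1$ and $\varphi\in A_n$. Put $\psi=\iota^*\varphi$, which is again a $G$-invariant rational function on $Z$. Any polar prime divisor of $\varphi$ that meets $Z^\circ$ is a component of $\{p_2=0\}$. It is then a pole of $y$, since $p_1$ and $p_2$ are coprime. Applying $\iota$, we see that any polar prime divisor of $\psi$ that meets $Z^\circ$ is a pole of $z$, hence a component of $\{q_2=0\}$. The prime divisors disjoint from $Z^\circ$ lie in $\{uv=0\}$. Consequently, on $L$ we have
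\begin{equation}\label{Psi}
\psi=\frac{N}{(uvq_2)^k}
\end{equation}
for some $k\geq0$ and some polynomial $N(V,W,E)$. The element $\operatorname{diag}(s\cdot\mathrm{Id},\mathrm{Id})$ of $G_0$ sends $(V,W,E)$ to $(V,W,sE)$ and preserves $\psi$. So $N$ does not involve $E$, and $\psi$ is an invariant rational function of $(V,W)$.

By Proposition \ref{Involution}.ii, $\varphi-\psi$ vanishes along $D$. After enlarging $k$, it has denominator $p_2^n(uvq_2)^k$, and the irreducible polynomial $\Delta$ divides its numerator. Dividing by $y-z=\Delta/(p_2q_2)$ gives
\begin{equation}\label{Divided}
\chi:=\frac{\varphi-\psi}{y-z}=\frac{N'(V,W)}{p_2^{\,n-1}(uvq_2)^k}
\end{equation}
for some polynomial $N'$.

Now fix $W_0\in\Rep(Q,\beta)$ with $v(W_0)q_2(W_0)\neq0$. The functions $\psi(\cdot,W_0)$ and $\chi(\cdot,W_0)$ are $\GL(Q,\alpha)$-invariant. By (\ref{Psi}) the first lies in $A_0$, so it is a constant by (\ref{Base}). By (\ref{Divided}) the second lies in $A_{n-1}$, so by induction it is a polynomial in $y$ of degree at most $n-1$. Therefore
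\[
\varphi=\psi(\cdot,W_0)+\bigl(y-z(W_0)\bigr)\,\chi(\cdot,W_0)
\]
is a polynomial in $y$ of degree at most $n$. This proves Theorem \ref{Main}. \qed

\section{Application to Tensor Products}\label{Tensor}

The passage from quivers to tensor products is standard; see \cite[Section 3]{DW00} and \cite[Section 9]{She17}. We recall it briefly. The case $s=3$ below is the original KTT conjecture.

\begin{Corollary}[{\cite{Ike,She15}}]
Let $\lambda^1,\dots,\lambda^s$ be partitions with fewer than $r$ parts. If the space of $\SL_r$-invariants in $\bigotimes_jV_{\lambda^j}$ has dimension $2$, then the space of $\SL_r$-invariants in $\bigotimes_jV_{n\lambda^j}$ has dimension $n+1$ for each $n\geq1$.
\end{Corollary}

\begin{proof}
The existence of an invariant gives an integer $\ell$ with $\sum_j|\lambda^j|=r\ell$ and $\lambda^j_1\leq\ell$ for all $j$. Let $Q$ consist of $s$ paths $(1,j)\to(2,j)\to\dots\to(r,j)$ with their last vertices identified. Put $\alpha(i,j)=i$ and $\beta(i,j)=\ell-\lambda^j_i$. Then $\langle\alpha,\beta\rangle_Q=0$. The weight $\sigma_\beta$ equals $\lambda^j_i-\lambda^j_{i+1}$ at $(i,j)$ for $i<r$, and equals $-\ell$ at the common vertex. Cauchy's formula, applied to each arrow, identifies $\SI(Q,\alpha)_{\sigma_{n\beta}}$ with $(\bigotimes_jV^*_{n\lambda^j})^{\SL_r}$. Now apply Theorem \ref{Main}.
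\end{proof}

\end{document}
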